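\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem 3.3.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\li}{\ell i_2}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\title{A determinant formula for the infinitesimal Chow dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express \"Unver's infinitesimal Chow dilogarithm, for a curve over the dual numbers, as a sum of residues of a $3\times 3$ determinant. The formula requires no lifting of the curve or of the functions. It reduces his infinitesimal strong reciprocity theorem to row and column operations, the residue theorem, Weil reciprocity and the structure of the Bloch group of the dual numbers. We also derive this structure directly from the five-term relation, with integral coefficients, so that the whole proof is free of $K$-theory.
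\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$ and $k_2:=k[t]/(t^2)$. By Suslin's reciprocity law, the residues of a symbol $\{f_1,f_2,f_3\}$ on a smooth projective curve add up to zero in $K_2^M(k)$. Goncharov \cite{gon3} conjectured that this vanishing comes from a homotopy between Bloch complexes. Over $\mathbb{C}$, the Bloch--Wigner function should turn this homotopy into the Chow dilogarithm, an integral attached to the three functions. This strong reciprocity law was established by Rudenko \cite{rud} and Bolbachan \cite{bol} by means of norm maps.

Over $k_2$ the role of the Bloch--Wigner function is played by \"Unver's additive dilogarithm \cite{add}, which followed a construction of Bloch and Esnault \cite{BE}:
$$
\li:B_2(k_2)\to k,\qquad \li(\{s+at\}_2)=-\frac{a^3}{2s^2(1-s)^2}.
$$
Consider a smooth projective curve $C_2/k_2$ with closed fiber $C$ and a system of uniformizers $\mathcal{P}_2$, and let $G:=k(C_2,\mathcal{P}_2)^\times$ be the group of good functions. These notions, and the maps in the diagram below, are recalled in \S 2.1. Our aim is a short proof of the main theorem of \cite{chow}, which is Theorem 3.4.4 there.

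\begin{maintheorem}
The infinitesimal part of the total residue map is homotopic to $0$. That is, there is a homomorphism $h$ such that both triangles in
$$
\xymatrix{
B_2(k(C_2,\mathcal{P}_2))\otimes G\ar[r]^-{\Delta}\ar[d]_{res_{|C|}} & \Lambda^3G\ar[d]^{res_{|C|}}\ar@{.>}[dl]_{h}\\
B_2(k_2)^\circ\ar[r]^{\delta^\circ} & (\Lambda^2k_2^\times)^\circ}
$$
commute and $h(k_2^\times\wedge\Lambda^2G)=0$.
\end{maintheorem}

An element of $B_2(k_2)^\circ$ is determined by its images under $\delta^\circ$ and $\li$, and the diagram prescribes $\delta^\circ\circ h$. So the main task is to construct $\rho=\li\circ h$, the infinitesimal Chow dilogarithm. In \cite{chow} this is done by lifting the curve and the functions to $k[[t]]$, generically and at every closed point. The liftings are compared through a 1-form $\omega$, which has to be shown to be independent of auxiliary choices and to satisfy a list of eleven properties. The later versions for higher modulus \cite{trunc} and for characteristic $p$ \cite{ck} follow the same plan.

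We stay over $k_2$. A splitting at the generic point writes a function as $f=\underline{f}(1+t\,a(f))$, with $a(f)$ a rational function on $C$. The uniformizer at a closed point $c$ writes it as $f=\underline{f}(1+t\,b_c(f))$, and $b_c(f)$ is regular at $c$ when $f$ is good. For three functions we collect these coefficients in column vectors $\ba$ and $\bb_c$, and put
$$
\rho(f_1\wedge f_2\wedge f_3):=\frac12\sum_{c\in|C|}\Res_c\det(\ba,\ \bb_c,\ d\ba+d\bb_c).
$$
The sum is visibly finite, multilinear and alternating. The theorem needs two further properties of $\rho$. One follows from a column operation and the other from a row operation. The proof does not require $\rho$ to be independent of the splitting, but we check afterwards that it is, and that it equals the map of \cite{chow}.

The new ingredient is this formula. The view of splittings as branches of the logarithm is \"Unver's \cite{chow,bloch}. So are the use of the residue theorem for the two reciprocity laws of \S 3.2 and the way $h$ is assembled from its components in \S 3.3.

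Like the proof in \cite{chow}, ours uses the structure of $B_2(k_2)^\circ$, which was determined in \cite{add} through the homology of general linear groups and Goodwillie's theorem. A reader who grants it can stop at the end of \S 3.3. In \S 4 we give an elementary proof of it as well. The facts we take from the literature are then the residue theorem, Weil reciprocity, Hensel's lemma, and the identity of rational functions which says that $\li$ respects the five-term relation \cite{add}.

{\bf Outline.} In \S 2 we define $\rho$ and prove its two properties. In \S 3 we deduce the theorem and compare $\rho$ with \"Unver's map. Section 4 treats $B_2(k_2)^\circ$ and involves no curves.

{\bf Notation.} Tensor, exterior and symmetric powers are over $\mathbb{Z}$. An underline denotes reduction modulo $t$. For a ring $A$, put $A^\flat:=\{x\in A\mid x(1-x)\in A^\times\}$. For $A=k$ or $k_2$, the abelian group $B_2(A)$ has generators $\{x\}_2$ for $x\in A^\flat$, and relations
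$$
R(x,y):=\{x\}_2-\{y\}_2+\Big\{\frac yx\Big\}_2-\Big\{\frac{1-x^{-1}}{1-y^{-1}}\Big\}_2+\Big\{\frac{1-x}{1-y}\Big\}_2=0
$$
for $x,y\in A^\flat$ with $x-y\in A^\times$. The map $\delta:B_2(A)\to\Lambda^2A^\times$ sends $\{x\}_2$ to $(1-x)\wedge x$. For a functor $F$ to abelian groups we have $F(k_2)=F(k)\oplus F(k_2)^\circ$, where $F(k_2)^\circ$ is the kernel of reduction. We write $w^\circ$ for the second component of $w\in F(k_2)$, and $\delta^\circ$ for the restriction of $\delta$ to $B_2(k_2)^\circ$. Note that $\li(w)=\li(w^\circ)$ for $w\in B_2(k_2)$.

\section{Construction and properties of the regulator}

\subsection{Good functions and their residues}

We recall the setting of \cite{chow}. Let $K$ be the function field of $C$, let $K_2$ be the local ring of $C_2$ at its generic point, and let $|C|$ be the set of closed points. A {\it system of uniformizers} $\mathcal{P}_2$ is a choice, for every $c\in|C|$, of an element $\pi_c\in\hat{\mathcal{O}}_{C_2,c}$ which reduces to a uniformizer of $C$ at $c$. Then $\hat{\mathcal{O}}_{C_2,c}=k_2[[\pi_c]]$. Expansion in $\pi_c$ embeds $K_2$ in $k_2((\pi_c))$ and, modulo $t$, embeds $K$ in $k((\pi_c))$.

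A function $f\in K_2^\times$ is {\it good} if at every $c$ it has the form $\pi_c^nu$ with $n\in\mathbb{Z}$ and $u\in k_2[[\pi_c]]^\times$. We put $n_c(f):=n$ and let $u_c(f)\in k_2^\times$ be the constant term of $u$. The good functions form the group $G$. The group $B_2(k(C_2,\mathcal{P}_2))$ has generators $\{f\}_2$ for $f,1-f\in G$, and relations $R(f,g)=0$ for pairs of generators with $f-g\in G$. We put $\Delta(\{f\}_2\otimes g):=(1-f)\wedge f\wedge g$.

With $n_i:=n_c(f_i)$ and $u_i:=u_c(f_i)$, the residue maps at $c$ are
\begin{align*}
res_c(f_1\wedge f_2\wedge f_3)&:=n_1\,(u_2\wedge u_3)+n_2\,(u_3\wedge u_1)+n_3\,(u_1\wedge u_2),\\
res_c(\{f\}_2\otimes g)&:=
\begin{cases}
n_c(g)\,\{u_c(f)\}_2 & \text{if }\underline{f}(c)\neq0,1,\infty,\\
0 & \text{otherwise.}
\end{cases}
\end{align*}
In both cases $res_{|C|}(w):=\sum_c res_c(w)^\circ$. These maps satisfy
\begin{equation}\label{square}
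res_{|C|}\circ\Delta=\delta^\circ\circ res_{|C|}.
\end{equation}
To see this, take $(f_1,f_2,f_3)=(1-f,f,g)$ and compare the terms at $c$. If $\underline f(c)\ne0,1,\infty$, then $n_1=n_2=0$ and $u_1=1-u_2$, so they agree. If $\underline f(c)$ is $0$, $1$ or $\infty$, then $(n_1,u_1)=(0,1)$, $(n_2,u_2)=(0,1)$ or $(n_1,u_1)=(n_2,-u_2)$ respectively. In these cases $res_c(f_1\wedge f_2\wedge f_3)$ lies in $(-1)\wedge k_2^\times$, which is $0$ because every element of $k_2^\times$ is a square.

\subsection{Splittings}

When $c$ is fixed, a prime denotes $d/d\pi_c$, and $dw:=w'\,d\pi_c$ for $w\in k((\pi_c))$. We write $\Res_c$ for the residue of a 1-form. The residue theorem says that $\sum_c\Res_c\eta=0$ for every rational 1-form $\eta\in\Omega^1_{K/k}$ \cite[Ch.~II]{serre}. Since $\Omega^1_{K/k}$ has dimension one over $K$,
\begin{equation}\label{der}
\text{every $k$-derivation $K\to k((\pi_c))$ is $x\mapsto\lambda x'$ for some $\lambda\in k((\pi_c))$.}
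\end{equation}

Fix a $k$-algebra section $\sigma:K\to K_2$ of the reduction map. One obtains it by lifting a non-constant element of $K$ and applying Hensel's lemma. By flatness, $tK_2\simeq K$. For $f\in K_2^\times$ we can therefore define $a(f)\in K$ and $b_c(f)\in k((\pi_c))$ by
$$
f=\sigma(\underline f)\,(1+t\,a(f))\ \text{ in }K_2,\qquad
f=\underline f\,(1+t\,b_c(f))\ \text{ in }k((\pi_c))[t]/(t^2).
$$
Both $a$ and $b_c$ take products to sums.

\begin{lemma}\label{basic}
Let $f\in K_2^\times$ and $x:=\underline f$.
\begin{enumerate}
\item[(i)] If $f\in k_2^\times$, then $a(f)=b_c(f)\in k$.
\item[(ii)] If $x\neq1$, then $a(1-f)=\frac{x}{x-1}\,a(f)$ and $b_c(1-f)=\frac{x}{x-1}\,b_c(f)$.
\item[(iii)] If $f$ is good, then $b_c(f)\in k[[\pi_c]]$ and $u_c(f)=v(1+pt)$, where $v$ is the leading coefficient of $x$ and $p$ is the value of $b_c(f)$ at $c$.
\item[(iv)] We have $b_c(f)=a(f)+\lambda_c\,x'/x$, with $\lambda_c\in k((\pi_c))$ independent of $f$.
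\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements are immediate from the definitions. The expansion of $\sigma(x)$ at $c$ is $x+t\,\xi(x)$, where $\xi:K\to k((\pi_c))$ is a $k$-derivation. Hence $b_c(f)=a(f)+\xi(x)/x$, and (iv) follows from (\ref{der}).
\end{proof}

For $f,g\in G$ we will use the rational 1-form
\begin{equation}\label{theta}
\theta(f,g):=a(f)\,d\log\underline g-a(g)\,d\log\underline f
=b_c(f)\,d\log\underline g-b_c(g)\,d\log\underline f.
\end{equation}
The second expression holds at every $c$ by (iv). By (iii), it shows that $\theta(f,g)$ has at most simple poles.

\subsection{The construction of $\rho$}

\begin{definition}\label{defrho}
For $f_1,f_2,f_3\in G$, let $\ba$ and $\bb_c$ be the columns with entries $a(f_i)$ and $b_c(f_i)$. We put
$$
\rho(f_1\wedge f_2\wedge f_3):=\frac12\sum_{c\in|C|}\Res_c\det(\ba,\ \bb_c,\ d\ba+d\bb_c).
$$
\end{definition}

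Since $\bb_c$ is regular at $c$, only the finitely many poles of $\ba$ contribute. The $i$-th row of the matrix depends only on $f_i$ and is additive in it. So we have a homomorphism $\rho:\Lambda^3G\to k$.

\begin{proposition}\label{const}
The map $\rho$ vanishes on $k_2^\times\wedge\Lambda^2G$.
\end{proposition}

\begin{proof}
If $f_1\in k_2^\times$, the first row is $(r,r,0)$ with $r:=a(f_1)\in k$. Subtract the first column from the second. With $\ba$ and $\bb_c$ now denoting the columns of length two attached to $(f_2,f_3)$, the determinant is $r$ times
$$
\det(\bb_c-\ba,\ d\ba+d\bb_c)=\det(\bb_c,d\bb_c)-d\det(\ba,\bb_c)-\det(\ba,d\ba).
$$
The first term on the right is regular at $c$ and the second is exact, so neither has a residue. The third is a rational 1-form independent of $c$, so its residues add up to $0$.
\end{proof}

\subsection{Bloch group relation}

\begin{proposition}\label{blochrel}
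We have $\rho\circ\Delta=\li\circ res_{|C|}$.
\end{proposition}

\begin{proof}
Let $f,1-f,g\in G$, and abbreviate $x:=\underline f$, $\alpha:=a(f)$, $\beta_c:=b_c(f)$ and $\theta:=\theta(f,g)$. In the matrix attached to $(1-f,f,g)$, subtract $\frac{x}{x-1}$ times the second row from the first. By Lemma \ref{basic}(ii) the first row becomes
$$
\Big(0,\ \ 0,\ \ -(\alpha+\beta_c)\frac{x}{(1-x)^2}\,d\log x\Big).
$$
The cofactor of its last entry is $\alpha\,b_c(g)-\beta_c\,a(g)$. Multiplying the two expressions in (\ref{theta}) by $\beta_c$ and $\alpha$ respectively and subtracting, we get
$$
(\alpha\,b_c(g)-\beta_c\,a(g))\,d\log x=(\beta_c-\alpha)\,\theta.
$$
Therefore
$$
\det(\ba,\ \bb_c,\ d\ba+d\bb_c)=\frac{x\alpha^2}{(1-x)^2}\,\theta-\frac{x\beta_c^2}{(1-x)^2}\,\theta.
$$
The first term is a rational 1-form independent of $c$. By the residue theorem,
$$
\rho((1-f)\wedge f\wedge g)=\sum_{c\in|C|}\Res_c\Big(-\frac{x\beta_c^2}{2(1-x)^2}\,\theta\Big).
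$$
We evaluate the term at $c$, recalling that $\beta_c$ is regular there and that $\theta$ has at most a simple pole.

If $x(c)=0$ or $\infty$, then $x/(1-x)^2$ vanishes at $c$, and the term is $0$.

If $x(c)=1$, then $\beta_c/(1-x)=-b_c(1-f)/x$ is regular at $c$. In particular $\beta_c(c)=0$, so $\theta$ is regular at $c$ by (\ref{theta}). The term is again $0$.

If $x(c)=s\in k^\flat$, put $p:=\beta_c(c)$. Then $\Res_c\theta=n_c(g)\,p$ and $u_c(f)=s+spt$, so the term is
$$
-n_c(g)\,\frac{sp^3}{2(1-s)^2}=n_c(g)\,\li(\{u_c(f)\}_2).
$$
In each case the term equals $\li(res_c(\{f\}_2\otimes g))$.
\end{proof}

\section{The strong reciprocity theorem}

\subsection{The Bloch complex of the dual numbers}

Since $k_2^\times\simeq k^\times\oplus k$, we may identify $(\Lambda^2k_2^\times)^\circ$ with $(k\otimes k^\times)\oplus\Lambda^2k$ by
\begin{equation}\label{ident}
\big(v(1+pt)\wedge w(1+qt)\big)^\circ=p\otimes w-q\otimes v+p\wedge q.
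\end{equation}
Define $L:(\Lambda^2k_2^\times)^\circ\to\Omega^1_{k/\mathbb{Q}}$ by $L(p\otimes w):=p\,dw/w$ and $L(\Lambda^2k):=0$.

\begin{theorem}\label{structure}
The map $(\delta^\circ,\li)$ is an isomorphism from $B_2(k_2)^\circ$ onto $\ker(L)\oplus k$.
\end{theorem}

With rational coefficients this is the main result of \cite{add} for $k_2$, combined with van der Kallen's computation of $K_2(k_2)$ \cite{vdk}. We prove it as stated in \S 4.

\subsection{Weil and Suslin reciprocity}

\begin{proposition}\label{weil}
The map $res_{|C|}$ vanishes on $k_2^\times\wedge\Lambda^2G$.
\end{proposition}

\begin{proof}
For $r\in k_2^\times$ we have $res_c(r\wedge f\wedge g)=r\wedge w_c$, where
$$
w_c:=u_c(f)^{n_c(g)}\,u_c(g)^{-n_c(f)}=\underline{w_c}\,\big(1+t\Res_c\theta(f,g)\big)
$$
by Lemma \ref{basic}(iii) and (\ref{theta}). Up to sign, $\underline{w_c}$ is the tame symbol of $\underline f$ and $\underline g$ at $c$. By Weil reciprocity the product of the tame symbols is $1$ \cite[Ch.~III]{serre}. Together with the residue theorem this gives $\prod_cw_c=\pm1$, and $r\wedge(\pm1)=0$.
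\end{proof}

\begin{proposition}\label{suslin}
We have $res_{|C|}(\Lambda^3G)\subseteq\ker(L)$.
\end{proposition}

\begin{proof}
The linear forms on $\Omega^1_{k/\mathbb{Q}}$ are the derivations $D:k\to k$, so it suffices to show that each of them kills the image of $L\circ res_{|C|}$. Extend $D$ to a derivation of $K$, and let $D_c$ be the derivation of $k((\pi_c))$ which applies $D$ to the coefficients. By (\ref{der}), the restriction of $D_c$ to $K$ differs from $D$ by a multiple of $d/d\pi_c$.

Let $f_1,f_2,f_3\in G$, and let $\bx$ be the column with entries $\underline{f_i}$. With logarithmic derivatives taken entrywise,
$$
\det(\ba,\ D\log\bx,\ d\log\bx)=\det(\bb_c,\ D_c\log\bx,\ d\log\bx),
$$
because the first two columns change by multiples of $(\log\bx)'$. Write $u_c(f_i)=v_i(1+p_it)$. On the right, the first two columns are regular at $c$, with values $(p_i)$ and $(Dv_i/v_i)$. The third has at most a simple pole, with residue $(n_c(f_i))$. Expanding along the third column and using (\ref{ident}), we see that the residue of the determinant is the value of $D$ on $L(res_c(f_1\wedge f_2\wedge f_3)^\circ)$. The left side is a rational 1-form independent of $c$, so these values add up to $0$.
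\end{proof}

\subsection{The homotopy}

\begin{theorem}\label{main}
There is a homomorphism $h:\Lambda^3G\to B_2(k_2)^\circ$ such that
$$
\delta^\circ\circ h=res_{|C|},\qquad h\circ\Delta=res_{|C|},\qquad h(k_2^\times\wedge\Lambda^2G)=0.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{structure} and Proposition \ref{suslin} we may define
$$
h:=(\delta^\circ,\li)^{-1}\circ(res_{|C|},\rho).
$$
The first identity holds by definition. The two sides of the second agree after applying $\delta^\circ$, by (\ref{square}), and after applying $\li$, by Proposition \ref{blochrel}. Hence they are equal. The third follows from Propositions \ref{const} and \ref{weil}.
\end{proof}

\subsection{Comparison with \"Unver's regulator}

This subsection is not needed for the theorem. It shows that $h$ is the same homotopy as in \cite{chow}.

\begin{proposition}
The map $\rho$ is independent of $\sigma$, and it coincides with the regulator of \cite[Definition 3.2.2]{chow}.
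\end{proposition}

\begin{proof}
Write $W(\ba,\bb):=\det(\ba,\bb,d\ba+d\bb)$ and $\bv:=(\log\bx)'$. For $\lambda,\mu\in k((\pi_c))$, column operations give
$$
W(\ba+\lambda\bv,\ba+\mu\bv)=2(\mu-\lambda)\det(\ba,\bv,d\ba)+(\mu^2-\lambda^2)\det(\ba,\bv,d\bv).
$$
If $\tilde\ba$ comes from another splitting, then $\tilde\ba$ and $\bb_c$ both differ from $\ba$ by multiples of $\bv$, by Lemma \ref{basic}(iv). Hence $W(\ba,\bb_c)-W(\tilde\ba,\bb_c)=W(\ba,\tilde\ba)$. This is a rational 1-form independent of $c$, which proves the first claim.

For the second we use the notation of \cite{chow}, where the regulator is the sum of the terms $\ell(res_c\,\tilde q_c)+\Res_c\,\omega(\tilde p,\tilde q_c,\chi_c)$. Here $\tilde p$ is a generic lifting, $\tilde q_c$ is a good local lifting, and $\chi_c$ identifies the two modulo $t^2$. Take $\tilde p:=\bx e^{t\ba}$ in $K[[t]]$ and $\tilde q_c:=\bx e^{t\bb_c}$ over $k[[\pi_c,t]]$, entrywise. Then $\ell(res_c\,\tilde q_c)=0$, since the exponent has no $t^2$-term. With $\xi:=\lambda_c\,d/d\pi_c$, the map $\chi_c=1+t\xi$ lifts to the automorphism $e^{t\xi}$, and
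$$
e^{t\xi}(\tilde p)=\bx\exp\big(t\,\bb_c+\tfrac12t^2\,\xi(\ba+\bb_c)+\cdots\big).
$$
So the defining formula \cite[(2.3.1)]{chow} for $\omega$ reads
\begin{align*}
\omega(\tilde p,\tilde q_c,\chi_c)&=\det\big(\bb_c,\ d\log\bx,\ \tfrac12\xi(\ba+\bb_c)\big)\\
&=\tfrac12\det(\bb_c,\ \bb_c-\ba,\ d\ba+d\bb_c)=\tfrac12W(\ba,\bb_c).\qedhere
\end{align*}
\end{proof}

\section{Structure of the infinitesimal Bloch group}

In this section we prove Theorem \ref{structure} by splitting $B:=B_2(k_2)^\circ$ into three homogeneous pieces. The shape of the answer was anticipated by Goncharov \cite[\S 2]{euc}, and Cathelineau studied the tangent complex to the Bloch complex in \cite{cat2}. The piece of degree one is the subject of his theorem \cite[Th\'eor\`eme 1]{cat1}. We identify $B$ with $B_2(k_2)/B_2(k)$ and write $[X]$ for the class of $\{X\}_2$.

\subsection{Decomposition by degree}

For $x\neq y$ in $k^\flat$, let $z_1,\dots,z_5$ be the five arguments in $R(x,y)$, in order, and let $dz_i:k^2\to k$ be their differentials at $(x,y)$. The group $B$ has generators $[x+at]$, and relations $[x]=0$ and
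\begin{equation}\label{five}
\sum_{i=1}^5(-1)^{i-1}[z_i+dz_i(v)\,t]=0\qquad(v\in k^2).
\end{equation}
The kernels of the $dz_i$ are spanned by the pairwise non-proportional vectors
\begin{gather*}
e_1=(0,1),\qquad e_2=(1,0),\qquad e_3=(x,y),\\
e_4=(x(1-x),\,y(1-y)),\qquad e_5=(1-x,\,1-y).
\end{gather*}
The classical device of taking differences along $e_2,\dots,e_5$ then shows that $[x+at]$ is a polynomial of degree at most three in $a$, in the following sense.

\begin{lemma}\label{degree}
We have $B=B^1\oplus B^2\oplus B^3$, where $B^n$ is the $\mathbb{Q}$-vector space generated by symbols $F_x(a_1,\dots,a_n)$ with $x\in k^\flat$, symmetric and multi-additive in the $a_j\in k$, subject to
\begin{equation}\label{polar}
\sum_{i=1}^5(-1)^{i-1}F_{z_i}(dz_i(v_1),\dots,dz_i(v_n))=0\qquad(v_j\in k^2).
\end{equation}
In this decomposition, $[x+at]=F_x(a)+\frac12F_x(a,a)+\frac16F_x(a,a,a)$.
\end{lemma}

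\begin{proof}
For a $\mathbb{Q}$-vector space $V$, let $I=I(V)$ be the augmentation ideal of the group ring $\mathbb{Z}[V]$. It has the basis $\langle v\rangle-1$, $v\neq0$. By (\ref{five}), $B$ is the cokernel of
$$
\sum_i(-1)^{i-1}(dz_i)_*:\ \bigoplus_{x\neq y}I(k^2)\longrightarrow\bigoplus_{x\in k^\flat}I(k),
$$
where $(dz_i)_*$ takes values in the summand indexed by $z_i$. For $r_2,\dots,r_5\in k$, the product $\prod_{i=2}^5(\langle r_ie_i\rangle-1)$ is killed by $(dz_i)_*$ for all $i\geq2$. The images of these products under $(dz_1)_*$ generate $I(k)^4$ in the summand indexed by $x$. So the cokernel is unchanged if we replace $I$ by $I/I^4$ on both sides.

The ring homomorphism $\langle v\rangle\mapsto\exp(v)$ into the truncated symmetric algebra of $V$ over $\mathbb{Q}$ induces a natural map
$$
I/I^4\longrightarrow V\oplus S^2V\oplus S^3V.
$$
On $I^n/I^{n+1}$ it is left inverse to the surjection $S^nV\to I^n/I^{n+1}$ which sends $v_1\cdots v_n$ to $\prod_j(\langle v_j\rangle-1)$. Hence it is an isomorphism, and the lemma follows.
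\end{proof}

By polarization, the elements $F_x(a,\dots,a)$ span $B^n$. The presentation makes $B^1$ a $k$-vector space in which $F_x(a)$ is $k$-linear in $a$. The automorphism $t\mapsto2t$ acts on $B^n$ by $2^n$. It acts on $k\otimes k^\times$ by $2$ and on $\Lambda^2k$ by $4$, and it multiplies $\li$ by $8$. So $(\delta^\circ,\li)$ is the direct sum of three maps
$$
\delta^\circ:B^1\to k\otimes k^\times,\qquad\delta^\circ:B^2\to\Lambda^2k,\qquad\li:B^3\to k.
$$
The first is $k$-linear, since it sends $F_x(a)$ to $\frac{a}{x-1}\otimes x-\frac ax\otimes(1-x)$. We treat the three maps separately.

\subsection{Degree three}

\begin{proposition}\label{three}
The map $\li:B^3\to k$ is an isomorphism.
\end{proposition}

\begin{proof}
Take $(v_1,v_2,v_3)=(pe_3,qe_5,re_4)$ in (\ref{polar}). The last three terms vanish, so
$$
T(p,q,r):=F_x\big(xp,\ (1-x)q,\ x(1-x)r\big)
$$
does not depend on $x\in k^\flat$. The symmetry of $F_x$ gives
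$$
T(p,q,r)=T\Big(p,\ xr,\ \frac qx\Big)=T\Big((1-x)r,\ q,\ \frac{p}{1-x}\Big).
$$
Every element of $k^\times$ is a ratio of two elements of $k^\flat$. Applying one of these identities twice, with two values of $x$, we can therefore move any non-zero factor from $q$, or from $p$, to $r$. Thus $T(p,q,r)=\tau(pqr)$, where $\tau(r):=T(1,1,r)$, and $\tau:k\to B^3$ is an additive surjection. Moreover
$$
F_x(a,a,a)=\tau\Big(\frac{a^3}{x^2(1-x)^2}\Big),\qquad\li(F_x(a,a,a))=-\frac{3a^3}{x^2(1-x)^2}.
$$
As every element of $k$ is a cube, $\li\circ\tau$ is multiplication by $-3$. So both maps are bijective.
\end{proof}

\subsection{A cocycle}

We first recall the standard argument, as in \cite{sus}, for the relations
\begin{equation}\label{sym}
[1-X]=[X^{-1}]=-[X]\qquad(X\in k_2^\flat).
\end{equation}
The difference $R(X,Y)-R(1-Y,1-X)$ gives $[X]+[1-X]=[Y]+[1-Y]$, and the right side is $0$ when $Y\in k^\flat$. Next put $\psi(X):=[X]+[X^{-1}]$. The sum $R(X,Y)+R(X^{-1},Y^{-1})$ gives $\psi(Y/X)=\psi(Y)-\psi(X)$. The left side is symmetric in $X$ and $Y$ and the right side is antisymmetric. Since $B$ is torsion free, $\psi=0$.

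For $p,q\in k$ with $pq(p+q)\neq0$, put
$$
X(p,q):=\frac{p}{p+q}\,(1+qt),\qquad\gamma(p,q):=[X(p,q)].
$$
Put $\gamma(p,q):=0$ if $pq(p+q)=0$. Every generator of $B$ is a value of $\gamma$, namely $[x+at]=\gamma(\frac{a}{1-x},\frac ax)$. From $1-X(p,q)=X(-q,-p)$ and $X(p,q)^{-1}=X(p+q,-q)$ we get, by (\ref{sym}),
\begin{equation}\label{alt}
\gamma(p,q)=-\gamma(-q,-p)=-\gamma(p+q,-q).
\end{equation}
The next lemma is modelled on the familiar reading of the entropy equation as a cocycle condition \cite{kont,cat3}.

\begin{lemma}\label{cocycle}
For all $p,q,r\in k$ we have $\gamma(p,q)+\gamma(p+q,r)=\gamma(q,r)+\gamma(p,q+r)$.
\end{lemma}

\begin{proof}
By (\ref{alt}), $\gamma(w_1-w_0,w_2-w_1)$ is an alternating function of $(w_0,w_1,w_2)$. The claim is that its alternating sum over the four triples in $(0,\,p,\,p+q,\,p+q+r)$ vanishes. This is automatic if two of the four points coincide. Otherwise it is the relation $R(X(p+q,r),X(p,q+r))=0$, whose last three arguments are $X(p,q)$, an element of $k^\flat$, and $1-X(q,r)$.
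\end{proof}

Let $\gamma_n$ be the component of $\gamma$ in $B^n$. It satisfies Lemma \ref{cocycle}, its values span $B^n$, and $\gamma_n(-p,-q)=(-1)^n\gamma_n(p,q)$. So by (\ref{alt}), $\gamma_1$ is symmetric and $\gamma_2$ is antisymmetric. Also $\gamma_1(rp,rq)=r\gamma_1(p,q)$ for all $r\in k$. Put $\varepsilon(p):=p\otimes p\in k\otimes k^\times$ and $\varepsilon(0):=0$. Then (\ref{ident}) gives
\begin{equation}\label{dgamma}
\delta^\circ\gamma_1(p,q)=\varepsilon(p+q)-\varepsilon(p)-\varepsilon(q),\qquad\delta^\circ\gamma_2(p,q)=-p\wedge q.
\end{equation}
These formulas remain true when $pq(p+q)=0$, because $p\otimes(-1)=0$.

\subsection{Degrees two and one}

\begin{proposition}\label{two}
The map $\delta^\circ:B^2\to\Lambda^2k$ is an isomorphism.
\end{proposition}

\begin{proof}
Add the cocycle identities for $(p,q,r)$ and $(r,p,q)$, and subtract the one for $(p,r,q)$. This shows that $\gamma_2(p,r)-\gamma_2(r,p)=2\gamma_2(p,r)$ is additive in $p$. Hence $\gamma_2$ defines a surjection $\Lambda^2k\to B^2$. By (\ref{dgamma}), its composition with $\delta^\circ$ is $-\mathrm{id}$.
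\end{proof}

For the last piece we use the method of Jessen, Karpf and Thorup \cite{jkt}, which comes from the proof of Sydler's theorem on scissors congruence.

\begin{proposition}\label{one}
The sequence $0\to B^1\xrightarrow{\delta^\circ}k\otimes k^\times\xrightarrow{L}\Omega^1_{k/\mathbb{Q}}$ is exact.
\end{proposition}

\begin{proof}
By (\ref{dgamma}), the image $N$ of $\delta^\circ$ is the $k$-span of the elements $\varepsilon(p+q)-\varepsilon(p)-\varepsilon(q)$. Since $L\varepsilon(p)=dp$, we have $L(N)=0$. Since $\varepsilon(pq)=p\,\varepsilon(q)+q\,\varepsilon(p)$, the map $\varepsilon$ is a derivation into $(k\otimes k^\times)/N$. The linear map it induces on $\Omega^1_{k/\mathbb{Q}}$ is inverse to $L$. So $N$ is the kernel of $L$ on $k\otimes k^\times$.

It remains to prove injectivity. As $\gamma_1$ is a symmetric homogeneous cocycle, the operations
$$
(p,u)+(q,v):=(p+q,\ u+v+\gamma_1(p,q)),\qquad(p,u)(q,v):=(pq,\ pv+qu)
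$$
make $k\times B^1$ a commutative ring, which is a square-zero extension of $k$. Non-zero integers are invertible in it. Lifting a transcendence basis of $k/\mathbb{Q}$ and applying Hensel's lemma, we obtain a ring section $p\mapsto(p,s(p))$. Thus
$$
s(pq)=p\,s(q)+q\,s(p),\qquad s(p+q)-s(p)-s(q)=\gamma_1(p,q).
$$
By the first identity, $r\otimes p\mapsto(r/p)\,s(p)$ defines a $k$-linear map $k\otimes k^\times\to B^1$, which sends $\varepsilon(p)$ to $s(p)$. By the second identity and (\ref{dgamma}), this map is left inverse to $\delta^\circ$.
\end{proof}

Propositions \ref{three}, \ref{two} and \ref{one} together prove Theorem \ref{structure}.

\end{document}
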